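\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\iso}{\cong}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Exact Lagrangian submanifolds and the diagonal]
{Exact Lagrangian submanifolds in $T^*\!S^n$ \\
and a deformation of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Very close to the zero-section of a cotangent bundle, a Lagrangian
submanifold which crosses it transversally looks like a finite union
of fibres. In this note we apply that observation to the diagonal, and
obtain a short proof of the main theorem of Seidel's paper
\cite{seidel04}. All that we take from Floer theory is the mod $2$
Floer homology of a pair of exact Lagrangian submanifolds, its
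Hamiltonian invariance, and Floer's computation of $HF_*(L,L)$.

Let $n \geq 2$ and $M = T^*\!S^n$. Let $L \subset M$ be a closed
connected Lagrangian submanifold which is exact and has zero Maslov
class. Both conditions follow from the hypothesis $H^1(L) = 0$ of
\cite{seidel04}. The other hypothesis made there, $w_2(L) = 0$, will
not be needed.

\begin{theorem} \label{th:main}
In this situation,
\begin{enumerate}
\item \label{item:degree}
$L$ is orientable, and $[L] = \pm[S^n]$ in $H_n(M;\Z)$;
\item \label{item:cohomology}
$H^*(L;\C) \iso H^*(S^n;\C)$;
\item \label{item:group}
$\pi_1(L)$ is trivial, and hence so are all its finite-dimensional
complex representations;
\item \label{item:pair}
any two such submanifolds $L,L'$ intersect.
\end{enumerate}
\end{theorem}

None of these statements is new. Before \cite{seidel04},
Lalonde--Sikorav \cite{lalonde-sikorav} had proved \eqref{item:pair},
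and Buhovsky \cite{buhovsky} had found a quick proof of the mod $2$
version of \eqref{item:cohomology} when $n$ is odd and $H_1(L;\Z) =
0$. Seidel's own argument rests on the exact triangle of a Dehn twist
in the derived Fukaya category, and on the classification of
representations of the graded Kronecker quiver. Fukaya--Seidel--Smith
\cite{fss1,fss2} and Nadler \cite{nadler} dealt with more general
base manifolds, again by categorical means. Simple connectivity was
obtained by Damian \cite{damian} in the setting of odd-dimensional
spheres, and by Abouzaid \cite{abouzaid} in general. By now one knows
that every closed exact Lagrangian submanifold in the cotangent bundle
of a closed manifold is homotopy equivalent to the base
\cite{abouzaid,kragh13}; see \cite{guillermou,husin-kragh} for
approaches through microlocal sheaves and through derived local
systems.

The simplest earlier proof of Theorem \ref{th:main} known to us, and
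the closest to ours, is that of Kragh \cite{kragh17}, which works over
any base. He shrinks two copies of $L$ towards the zero-section and
translates one of them by the differential of a Morse function, so
that the intersection points cluster near the critical points. From
the clusters he builds a new, fibrewise, Floer homology. That takes
area estimates from the monotonicity lemma, a separate invariance
theorem, a birth-death argument to determine the effect of the Morse
index, and a fibrewise Poincar\'e duality.

Here the Morse function is used to move the diagonal in $M \times M$,
which can be made to coincide with two cotangent fibres near the
zero-section. Each cluster is then the ordinary Floer complex of $L
\times L$ with a fibre, so there is no new theory to set up. One
application of Stokes' theorem separates the two clusters, and the
difference of their degrees is read off from the example $L = S^n$.
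The outcome is a long exact sequence, from which the theorem follows
by looking at the lowest and highest degrees. We use no product
structures, no K\"unneth or duality theorem, and no orientations of
moduli spaces. Sources for the individual ideas are given at the end
of each section.

\section{Floer homology}

Let $B$ be a closed Riemannian manifold. On $T^*\!B$ we have the
one-form $\theta = p\,dq$, the symplectic form $\omega = d\theta$, the
function $r = |p|^2/2$, and the $\omega$-compatible almost complex
structure $I$ defined by the Levi-Civita connection. These satisfy
\begin{equation} \label{eq:convex}
 \theta = -dr \circ I.
\end{equation}
In particular, $r$ is subharmonic on $I$-holomorphic curves. All our
Lagrangian submanifolds will be connected, properly embedded and
exact, with $\theta$ vanishing on them outside a compact subset. They
will also be graded: the Maslov class is zero, and a real-valued lift
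of the phase function has been chosen. The phase function takes one
and the same value on all cotangent fibres, and we grade them all by
the same constant.

Take two such submanifolds $K,\Lambda$, with $K$ closed, and a local
system $E$ of $\F$-vector spaces on $K$, whose rank may be infinite.
Perturb $K$ to make the intersection transverse. Let $(J_t)_{0 \leq t
\leq 1}$ be a family of compatible almost complex structures, equal to
$I$ outside a compact subset. A {\em strip} from $y_-$ to $y_+$, where
$y_\pm \in K \cap \Lambda$, is a map $u: \R \times [0,1] \rightarrow
T^*\!B$ such that
\[
 \partial_s u + J_t \partial_t u = 0, \quad
 u(s,0) \in K, \quad u(s,1) \in \Lambda, \quad
 \lim_{s \rightarrow \pm\infty} u(s,\cdot) = y_\pm.
\]
A generic perturbation of $J_t$, supported in any given neighbourhood
of $K$, makes all strips regular. The Floer complex is
$CF_*(K,\Lambda;E) = \bigoplus_{y \in K \cap \Lambda} E_y$. It is
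$\Z$-graded, and nonzero in only finitely many degrees. Its
differential has degree $-1$, and is the sum of the parallel transport
maps $E_{y_-} \rightarrow E_{y_+}$ along $u(\cdot,0)$, over all strips
of index one up to translation. We need three standard properties of
its homology $HF_*(K,\Lambda;E)$.
\begin{itemize}
\item[(F1)]
It is independent of $J_t$, and invariant under compactly supported
Hamiltonian isotopies of either submanifold (the gradings and $E$
being carried along).
\item[(F2)]
If $E$ has finite rank $e$, its Euler characteristic is $e$ times that
of $HF_*(K,\Lambda;\F)$. If $K$ and $\Lambda$ are oriented, the latter
is $\pm K \cdot \Lambda$.
\item[(F3)]
$HF_*(K,K;E) \iso H_*(K;E)$.
\end{itemize}

From now on $B = S^n \times S^n$, with the product of the round
metrics. Reversing the sign of covectors in the second factor
identifies $T^*\!B$ with $M \times M$, in such a way that $\theta =
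\theta_M \oplus -\theta_M$ and $I = I_M \oplus -I_M$. The diagonal
$\Delta \subset M \times M$ is simply connected and satisfies
$\theta|\Delta = 0$; fix a grading of it. If $L,L' \subset M$ are as
in Theorem \ref{th:main}, then $L \times L' \subset T^*\!B$ is again
exact with zero Maslov class. We will use (F3) in the following form.

\begin{lemma} \label{th:fold}
Let $E$ be a local system on $L$, pulled back to $L \times L$ from the
first factor. Then $HF_*(L \times L,\Delta;E) \iso H_*(L;E)$, up to an
overall shift of the grading.
\end{lemma}

\begin{proof}
Compute $HF_*(L,L;E)$ in $M$, using a transverse Hamiltonian
perturbation $L_1$ of the second copy of $L$ and a regular family
$J_t$. Fold each strip $v$ for $(L,L_1)$ along its middle line:
\[
 u(s,t) = \big( v(s/2,\,t/2),\; v(s/2,\,1-t/2) \big).
\]
This is a strip for $(L \times L_1,\Delta)$ and the family $J_{t/2}
\oplus -J_{1-t/2}$. Conversely, any such $u$ unfolds to a strip $v$:
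along the middle line the two halves have the same $s$-derivative,
hence also the same $t$-derivative, so $v$ is $C^1$ and therefore
smooth. Folding identifies the linearized Cauchy--Riemann operators,
whether or not $v$ is holomorphic, and so it preserves regularity and
the differences between degrees of generators. It also preserves the
boundary path in $L$. Thus the two Floer complexes agree up to a
shift.

To conclude by (F1) and (F3), we must make $J_{t/2} \oplus -J_{1-t/2}$
standard at infinity without changing the strips. Let $D \subset M$ be
a disc bundle containing $L \cup L_1$ in its interior, outside which
$J_t = I_M$. Choose families $J_t^z$, depending smoothly on $z \in M$
and all equal to $I_M$ outside $D$, such that $J_t^z = J_t$ for $z$
near $D$, and $J_t^z = I_M$ for $z$ outside a compact subset. At
$(z_0,z_1) \in M \times M$, use $J^{z_1}_{t/2} \oplus
-J^{z_0}_{1-t/2}$. This equals $I$ outside a compact subset. For both
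the old and the new family, a strip $u$ unfolds to a map $v$ which is
$I_M$-holomorphic wherever it lies outside $D$. By the maximum
principle $v$ stays in $D$. Hence $u$ stays in $D \times D$, near
which the two families coincide.
\end{proof}

{\em References.} The theory is Floer's \cite{floer88,floer89}; see
\cite{fhs} for transversality, \cite{seidel00} for gradings, and
\cite[Section 1.1]{fss2} for non-compact $\Lambda$. Local systems of
infinite rank were introduced into it in \cite{damian,abouzaid}. A
summary which includes (F3) for arbitrary $E$ can be found in
\cite[Section 2]{kragh17}. Folding is a well-known device, and Lemma
\ref{th:fold} can also be seen as an instance of the theory of clean
intersections \cite{pozniak}.

\section{Deforming the diagonal}

We identify $B$ with the zero-section of $T^*\!B$.

\begin{lemma} \label{th:deform}
There are two distinct cotangent fibres $F_0,F_1 \subset T^*\!B$, a
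disc bundle $W = \{r \leq \epsilon\}$, and a compactly supported
Hamiltonian isotopy taking $\Delta$ to a submanifold $\Delta'$, such
that
\[
 \Delta' \cap W = (F_0 \cup F_1) \cap W.
\]
\end{lemma}

\begin{proof}
Let $f$ be the height function on $S^n$. Then $\mathrm{graph}(df)
\times S^n$ meets $\Delta$ transversally in two points, and it is the
image of $B$ under a compactly supported Hamiltonian isotopy. Applying
the inverse isotopy to $\Delta$, we get a submanifold which meets $B$
transversally in exactly two points $b_0,b_1$. Let $F_i$ be the fibre
over $b_i$.

In cotangent coordinates $(q,p)$ centred at $b_i$, our submanifold is
Lagrangian and transverse to $\{p = 0\}$. It therefore has the local
form $\{q = \nabla g(p)\}$, with $g(0) = 0$ and $\nabla g(0) = 0$.
Take the Hamiltonian $\beta(q,p) g(p)$, where $\beta$ is a cutoff
function with small support, equal to $1$ near the origin. Its
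differential vanishes along $B$, so its flow fixes $B$ pointwise and
creates no new intersections with $B$. Near the origin the flow is
$(q,p) \mapsto (q + \tau\nabla g(p),p)$, which at time $\tau = -1$
takes our submanifold to $\{q = 0\}$.

Do this at both points, and call the result $\Delta'$. The closed sets
$\Delta'$ and $F_0 \cup F_1$ agree near $b_0$ and $b_1$, and contain
no other point of $B$. Hence they agree in a neighbourhood of $B$.
\end{proof}

Fix $\Delta'$ and $W$ once and for all. The next lemma applies to
$\Lambda = \Delta'$, $F_0$ and $F_1$.

\begin{lemma} \label{th:stokes}
Suppose that $K$ lies in the interior of $W$, that $J_t = I$ near
$\partial W$, and that $\theta|\Lambda = dh$ vanishes on $\Lambda \cap
W$. If a strip $u$ from $y_-$ to $y_+$ is not contained in $W$, then
$h(y_-) > h(y_+)$.
\end{lemma}

\begin{proof}
Choose $c < \epsilon$ which is a regular value of $r \circ u$ and of
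its restriction to the boundary, and so close to $\epsilon$ that $K
\subset \{r < c\}$ and $J_t = I$ along $\{r = c\}$. Then $\Sigma = \{r
\circ u \geq c\}$ is a nonempty compact surface with corners, on which
$u$ has positive area. Its boundary consists of a part $\partial'$
where $r \circ u = c$, and a part $\partial'' \subset \R \times
\{1\}$.

If $\xi$ is a positively oriented tangent vector to $\partial'$, then
$i\xi$ points into $\Sigma$. By \eqref{eq:convex}, $u^*\theta(\xi) =
-d(r \circ u)(i\xi) \leq 0$. Next, the complement of $\partial''$ in
$\R \times \{1\}$ is mapped to $\Lambda \cap W$, so $u^*\theta$
restricts to zero there. We may therefore replace $\partial''$ by the
whole of $\R \times \{1\}$, which is oriented in the direction of
decreasing $s$. This gives
\[
 0 < \int_\Sigma u^*\omega
 = \int_{\partial'} u^*\theta + \int_{\partial''} u^*\theta
 \leq \int_{\R \times \{1\}} d(h \circ u) = h(y_-) - h(y_+).
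 \qedhere
\]
\end{proof}

\begin{prop} \label{th:sequence}
There are integers $k_0,k_1$, with $|k_1 - k_0| = n$, which have the
following property. For any $K$ in the interior of $W$ and any local
system $E$ on it, the groups $U_* = HF_*(K,F_0;E)$ fit into a long
exact sequence
\[
 \cdots \rightarrow U_{j-k_0} \rightarrow HF_j(K,\Delta;E)
 \rightarrow U_{j-k_1} \rightarrow U_{j-1-k_0} \rightarrow \cdots
\]
\end{prop}

\begin{proof}
Write $\theta|\Delta' = dh$. Since $\theta$ vanishes on fibres, $h$
takes a constant value $h_i$ on the disc $F_i \cap W$. Number the
fibres so that $h_0 \leq h_1$. On the same disc, the gradings of
$\Delta'$ and $F_i$ differ by a constant. So there is an integer
$k_i$, independent of $K$, such that a point of degree $j$ for
$(K,F_i)$ has degree $j + k_i$ for $(K,\Delta')$.

Perturb $K$ slightly to make it transverse to $F_0$ and $F_1$. Choose
$J_t$ equal to $I$ outside a compact subset of the interior of $W$,
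and regular for each of the pairs $(K,\Delta')$, $(K,F_0)$, $(K,F_1)$.
Lemma \ref{th:stokes} has two consequences.
\begin{itemize}
\item
No strip for $(K,\Delta')$ runs from a point of $F_0$ to a point of
$F_1$. Indeed, the two discs are disjoint, so it would have to leave
$W$, and this would force $h_0 > h_1$.
\item
The strips for $(K,\Delta')$ with both ends on $F_i$ are exactly the
strips for $(K,F_i)$, because strips of either kind stay in $W$.
\end{itemize}
Hence $CF_*(K,\Delta';E)$ has the subcomplex $CF_{*-k_0}(K,F_0;E)$,
with quotient $CF_{*-k_1}(K,F_1;E)$. By (F1), the homology of the
whole complex is $HF_*(K,\Delta;E)$. Let $\phi$ be the cotangent lift
of an element of $SO(n+1) \times SO(n+1)$, with $\phi(F_1) = F_0$. It
preserves $\theta$, $I$ and the gradings of the fibres. Since the
group is connected, $\phi(K)$ is Hamiltonian isotopic to $K$, and
since $K$ is compact, the isotopy can be cut off. Therefore
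$HF_*(K,F_1;E) \iso HF_*(\phi(K),F_0;\phi_*E) \iso U_*$, and we have
the exact sequence.

To determine $|k_1 - k_0|$, take $K = S^n \times S^n$ and $E = \F$.
Then $CF_*(K,\Delta';\F)$ has just two generators, whose degrees
differ by $k_1 - k_0$. By Lemma \ref{th:fold} its homology is a
shifted copy of $H_*(S^n;\F)$, so $|k_1 - k_0| = n$.
\end{proof}

{\em References.} Breaking up the diagonal into products of fibres is
the principle behind \cite{nadler}. The remark at the end of
\cite[Section 1]{fss2} suggests working directly with the Floer
cohomology of $L \times L$ and $\Delta$, there in combination with
Nadler's categorical resolution of $\Delta$. The idea of shrinking $L$
and filtering by means of a Morse function on the base comes from
\cite{fss1,kragh17}. Lemma \ref{th:stokes} is a variant of the
integrated maximum principle \cite[Lemma 7.2]{abouzaid-seidel}. A
filtration of the same kind, for a Lagrangian submanifold which is a
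union of fibres inside a Weinstein neighbourhood, was used by
Borman--McLean \cite{borman-mclean} to bound Lagrangian widths.

\section{Proof of Theorem \ref{th:main}}

Rescaling the fibres of $M$ affects neither the hypotheses nor the
conclusions, so we may assume that $L \times L$ and $L \times L'$ lie
in the interior of $W$. Let $\tilde{L} \rightarrow L$ be the universal
cover, and $E$ the local system whose stalk at a point of $L$ has the
preimages of that point as a basis. Its rank is the order of
$\pi_1(L)$, and $H_*(L;E) = H_*(\tilde{L};\F)$. Set
\[
 U_* = HF_*(L \times L,F_0;E).
\]
Combine Lemma \ref{th:fold} with Proposition \ref{th:sequence}. After
shifting the grading of $U_*$ suitably, we obtain a long exact
sequence in which one term is $H_*(\tilde{L};\F)$ and the other two
are, in some order, $U_*$ and $U_{*-n}$.

\begin{lemma} \label{th:final}
$U_*$ is one-dimensional, and $H_*(\tilde{L};\F) \iso H_*(S^n;\F)$.
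\end{lemma}

\begin{proof}
Since $H_0(\tilde{L};\F) = \F$, the sequence shows that $U_* \neq 0$.
Let $a \leq b$ be the lowest and highest degrees in which $U_*$ is
nonzero. Because $n \geq 2$, the term $U_{*-n}$ vanishes in degrees
$\leq a+1$, and the term $U_*$ vanishes in degrees $\geq b+n-1$. By
exactness,
\[
 H_a(\tilde{L};\F) \iso U_a \neq 0, \qquad
 H_{b+n}(\tilde{L};\F) \iso U_b \neq 0.
\]
As $\tilde{L}$ is an $n$-manifold, this forces $a \geq 0$ and $b \leq
0$. So $U_*$ is concentrated in degree zero, where it is isomorphic to
$H_0(\tilde{L};\F) = \F$. The sequence now gives $H_n(\tilde{L};\F)
\iso \F$, and $H_j(\tilde{L};\F) = 0$ for $j \neq 0,n$.
\end{proof}

A connected $n$-manifold with nonzero $H_n$ is compact, so $\pi_1(L)$
is finite. By (F2), its order divides the Euler characteristic
$\chi(U_*) = \pm 1$. This proves \eqref{item:group}. It follows that
$\tilde{L} = L$, that $E = \F$, and that $L$ is orientable.

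The Betti numbers of $L$ over $\C$ are bounded above by those over
$\F$, and they equal $1$ in degrees $0$ and $n$. Hence Lemma
\ref{th:final} implies \eqref{item:cohomology}.

Write $[L] = d[S^n]$, so that $L$ has intersection number $\pm d$ with
each fibre of $M$. Since $F_0$ is a product of two such fibres, (F2)
gives
\[
 \pm 1 = \chi(U_*) = \pm (L \times L) \cdot F_0 = \pm d^2,
\]
which is \eqref{item:degree}.

Finally, \eqref{item:degree} holds for both $L$ and $L'$, so $(L
\times L') \cdot F_0 = \pm 1$, and $HF_*(L \times L',F_0;\F) \neq 0$.
Apply Proposition \ref{th:sequence} to $K = L \times L'$. As in the
proof of Lemma \ref{th:final}, the lowest nonzero group cannot cancel,
and so $HF_*(L \times L',\Delta;\F) \neq 0$. Therefore $L \times L'$
meets the diagonal, which is \eqref{item:pair}. \qed

{\em References.} The argument with extreme degrees is a two-column
version of the one by which Fukaya--Seidel--Smith conclude; see the
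introduction to \cite{fss2}. The use of the universal cover to control
$\pi_1(L)$ goes back to \cite{damian}, and occurs again in
\cite{abouzaid,kragh17}.

\end{document}
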